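\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\renewcommand{\arraystretch}{1.4}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Three-generated axial algebras of Monster type]{Three-generated axial algebras of Monster type which contain a given commutative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, two axes obeying the Monster fusion law generate one of the nine Norton--Sakuma algebras. The next case of the classification problem is that of three axes. We show that this case is universal: every commutative algebra of countable dimension embeds in a simple axial algebra of Monster type which is generated by three primitive axes and has a non-degenerate Frobenius form. Finite-dimensional algebras embed in finite-dimensional ones, and the Miyamoto group is always the same group of order $32$. The construction uses small idempotents in a code algebra whose torus is a Jordan algebra. We also answer several questions from the problem list of Gorshkov and Shpectorov, on growth, identity elements, radicals, blocks and the identities of Matsuo algebras.
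\end{abstract}

\maketitle

\section{Introduction}

Axial algebras and code algebras both grew out of the study of the weight two part of a vertex operator algebra (VOA). An \emph{axial algebra}, in the sense of Hall, Rehren and Shpectorov \cite{HRS1}, is a commutative algebra generated by \emph{axes}. These are primitive semisimple idempotents whose eigenvectors multiply according to a fixed fusion law. The motivating example is the Griess algebra. Its fusion law has eigenvalues $1,0,\frac14,\frac1{32}$, and an axial algebra with this law is said to be of \emph{Monster type}. Ivanov's Majorana algebras \cite{I09} are real algebras of Monster type which satisfy some further axioms.

A central problem in the area is to classify the algebras of Monster type. For two generators the answer is known. Sakuma's theorem \cite{Sak}, in the form proved by Franchi, Mainardis and Shpectorov \cite[Theorem 1.6]{FMS}, says that in characteristic zero there are just nine such algebras.

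For three generators, the most extensive results that we know are those of Khasraw, McInroy and Shpectorov \cite{KMS2}. They consider the algebras with no subalgebra of type $5\mathrm{A}$ or $6\mathrm{A}$ and sort them by their \emph{shape}, that is, by the configuration of their $2$-generated subalgebras. Using the expansion algorithm of \cite{MS}, they show that all but $101$ of the $11\,257$ possible shapes collapse. They construct the algebra for $45$ of these and leave $56$ open. For one open shape, Whybrow \cite{Why} found a one-parameter family of algebras.

In this paper, we show that a single shape in this class already accounts for all commutative algebras. Here and below, `countable' includes finite. Until Theorem \ref{intro:matsuo}, $\F$ is a field whose characteristic is not $2$, $3$, $5$, $7$, or $31$.

\begin{theorem*}\label{intro:main}
Let $Z$ be a commutative $\F$-algebra of countable dimension with a non-degenerate Frobenius form. Then there is a simple axial algebra $\hat A$ of Monster type, generated by three axes and having a non-degenerate Frobenius form, such that the following hold.
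\begin{enumerate}
\item[$1.$] The elements annihilated by all three axes form a subalgebra which is isometrically isomorphic to $Z$.
\item[$2.$] $\dim \hat A = 2\dim Z + 22$.
\item[$3.$] The Miyamoto group has order $32$ and the three axes have twelve conjugates under it. This action does not depend on $Z$.
\item[$4.$] If $\F = \mathbb{R}$ and the form on $Z$ is positive definite, then so is the form on $\hat A$.
\item[$5.$] If $Z$ is finitely generated, then $\hat A$ can be chosen to have the same Gelfand--Kirillov dimension as $Z$.
\end{enumerate}
\end{theorem*}

\begin{corollary*}\label{intro:embed}
Every commutative $\F$-algebra of countable dimension embeds in a simple $3$-generated algebra of Monster type, which can be taken to be finite-dimensional if the given algebra is. If $\F$ is finite and $d = 2m+22$, then there are at least
\[
|\F|^{\binom{m+2}{3} - d^2} = |\F|^{d^3/48 - O(d^2)}
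\]
isomorphism classes of simple $3$-generated algebras of Monster type of dimension $d$.
\end{corollary*}

For comparison, there are at most $|\F|^{d^3}$ algebras of dimension $d$ of any kind. So the classification problem for three generators has a negative answer in the following sense. Any list of the algebras, even of the simple ones with a Frobenius form, contains a list of all commutative algebras of countable dimension with a non-degenerate Frobenius form. By Sakuma's theorem, three is the least number of generators for which this happens in characteristic zero. We make no claim about the classification of Majorana algebras, or about which groups and shapes occur.

Gorshkov and Shpectorov \cite{GS} have recently collected the open problems of the subject. Their Problem 3.24(a), due to Kaygorodov, asks for an axial algebra of Gelfand--Kirillov dimension strictly between $1$ and $2$. Their Problem 3.13 asks in which classes the simple algebras are unital. We answer the first of these, and the second for the class of Monster type.

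\begin{corollary*}\label{intro:growth}
Every real number $\kappa \geq 1$ is the Gelfand--Kirillov dimension of a simple $3$-generated algebra of Monster type. There is also such an algebra of dimension $24$ with no identity element.
\end{corollary*}

Our method comes from the work of Castillo-Ramirez and McInroy \cite{CM} on the code algebras of \cite{CMR}. A code algebra is spanned by a torus and by elements $e_\alpha$ indexed by codewords, and $e_\alpha e_\beta$ is a multiple of $e_{\alpha+\beta}$ for most pairs. They study the \emph{small idempotents} $\lambda t_\alpha \pm \mu e_\alpha$, where $t_\alpha$ is toral. Their key idea is that such an idempotent acts on each plane $\langle e_\beta, e_{\alpha+\beta} \rangle$ separately, and that a subcode of index two can then grade its fusion law. Their hypotheses leave many of the products $e_\beta e_\gamma$ free.

We obtain the Monster fusion law by replacing the associative torus with a Jordan algebra. The resulting $21$-dimensional algebra is modelled on the Griess algebra of a lattice VOA $V_L^+$ and its two kinds of Ising vectors \cite{DLMN, LSY}, although our proofs use no VOA theory. In this algebra one product is still left free by the fusion law, and we use it to generate $Z$.

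Problems 3.6, 3.8 and 3.9 of \cite{GS} are due to Mamontov, Shpectorov and Zhelyabin (see also \cite{MSZ}). They ask whether the Jacobson radical equals the axial radical, whether every block is indecomposable and whether one block can properly contain another. Peng \cite{Peng} answered the first with a $2$-dimensional algebra. His example also has nested blocks, but its fusion law is not of Monster type. We settle all three for the Monster fusion law.

\begin{theorem*}\label{intro:radical}
There is a $48$-dimensional axial algebra of Monster type whose Jacobson radical is not its axial radical and which has a decomposable block properly contained in another block.
\end{theorem*}

Finally, a basis of codeword elements also answers Rowen's question \cite[Problem 4.3]{GS} on the identities of Matsuo algebras.

\begin{theorem*}\label{intro:matsuo}
Let $\F$ be any field of characteristic not $2$ and $\eta \in \F \setminus \{0,1\}$. Every polynomial identity which holds in all finite-dimensional Matsuo algebras $M_\eta(G,D)$ is a consequence of commutativity.
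\end{theorem*}

The paper is organised in the following way. Section \ref{sec:background} fixes notation. In Section \ref{sec:code}, we define our code algebra and find the eigenvectors and fusion law of its small idempotents. In Section \ref{sec:three}, we enlarge it to an algebra generated by three axes. Theorem \ref{intro:main} and its corollaries are proved in Section \ref{sec:extensions}, Theorem \ref{intro:radical} in Section \ref{sec:radical} and Theorem \ref{intro:matsuo} in Section \ref{sec:matsuo}.

\section{Background}\label{sec:background}

All algebras are commutative, but need not be associative or unital. Except in Section \ref{sec:matsuo}, the characteristic of $\F$ is not $2$, $3$, $5$, $7$, or $31$. Four of these primes must be excluded for $1,0,\frac14,\frac1{32}$ to be defined and distinct. We exclude $5$ to keep our forms non-degenerate.

\subsection{Axial algebras}

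For $a$ in an algebra $A$, we write $A_\lambda = A_\lambda(a)$ for the $\lambda$-eigenspace of the map $\ad_a \colon u \mapsto au$.

\begin{definition}
A non-zero idempotent $a$ is an \emph{axis} if
\[
A = \F a \oplus A_0 \oplus A_{\frac14} \oplus A_{\frac1{32}}
\]
and each product $A_\lambda A_\mu$ lies in the sum of the eigenspaces listed in the $(\lambda,\mu)$ entry of Table \ref{tab:fusion}. An \emph{axial algebra of Monster type} is an algebra together with a generating set of axes.
\end{definition}

\begin{table}[!htb]
\centering
\begin{tabular}{c||c|c|c|c}
 & $1$ & $0$ & $\frac14$ & $\frac1{32}$ \\ \hline \hline
$1$ & $1$ & & $\frac14$ & $\frac1{32}$ \\ \hline
$0$ & & $0$ & $\frac14$ & $\frac1{32}$ \\ \hline
$\frac14$ & $\frac14$ & $\frac14$ & $1,0$ & $\frac1{32}$ \\ \hline
$\frac1{32}$ & $\frac1{32}$ & $\frac1{32}$ & $\frac1{32}$ & $1,0,\frac14$
\end{tabular}
\vspace{4pt}
\caption{The Monster fusion law}\label{tab:fusion}
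\end{table}

In particular, all our axes are primitive. Put $A_+ := \F a \oplus A_0 \oplus A_{\frac14}$ and let $\tau_a$ act as $1$ on $A_+$ and as $-1$ on $A_{\frac1{32}}$. The rules involving $\frac1{32}$ say exactly that $\tau_a$ is an automorphism. It is called the \emph{Miyamoto involution}, and the $\tau_a$ for the generating axes generate the \emph{Miyamoto group}.

The projections onto the eigenspaces are polynomials in $\ad_a$. So a subalgebra containing $a$ is invariant under $\tau_a$. Likewise, an ideal contains $a$ as soon as one of its elements has a non-zero component in $\F a$.

A \emph{Frobenius form} is a symmetric bilinear form with $(uv,w) = (u,vw)$ for all $u,v,w$. Distinct eigenspaces of an axis $a$ are orthogonal for such a form, so $\tau_a$ is an isometry. If $(a,a) \neq 0$, then the component of $u$ in $\F a$ is $\frac{(a,u)}{(a,a)}a$. The next two lemmas are well known (cf.\ \cite{HRS1, KMS1}).

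\begin{lemma}\label{criterion}
Let $A$ have a Frobenius form and let $a$ be an idempotent with $(a,a) \neq 0$ and $A = \F a \oplus A_0 \oplus A_{\frac14} \oplus A_{\frac1{32}}$. Let $\sigma_a$ be the linear map of $A_+$ which fixes $\F a \oplus A_0$ and negates $A_{\frac14}$. If $\tau_a$ and $\sigma_a$ are automorphisms of $A$ and $A_+$ respectively, then $a$ is an axis.
\end{lemma}
\begin{proof}
The two gradings give every rule except $A_0A_0 \subseteq A_0$. For $u,v \in A_0$, they give $uv \in \F a \oplus A_0$, and $(a,uv) = (au,v) = 0$.
\end{proof}

\begin{lemma}\label{simple}
Let $A$ be generated by a set $X$ of axes and have a non-degenerate Frobenius form. If the graph on $X$ which joins non-orthogonal axes is connected, then $A$ is simple.
\end{lemma}
\begin{proof}
By non-degeneracy, $(a,a) \neq 0$ for $a \in X$. Let $I \neq 0$ be an ideal. Then $I^\perp$ is a proper ideal, so some $a \in X$ is not orthogonal to $I$. Hence $a \in I$ and, by connectedness, $X \subseteq I$.
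\end{proof}

Suppose that $A$ is generated by a finite-dimensional subspace $W$, and let $W^{(n)}$ be the span of the products of at most $n$ elements of $W$. The \emph{Gelfand--Kirillov dimension} of $A$ is $\limsup_{n} \log \dim W^{(n)} / \log n$. It does not depend on $W$.

\subsection{Matsuo algebras}

Let $D$ be a normal set of involutions which generates a group $G$, such that $|cd| \leq 3$ for all $c,d \in D$. For $\eta \neq 0,1$, the \emph{Matsuo algebra} $M_\eta(G,D)$ has $D$ as a basis of idempotents. The product of distinct $c,d \in D$ is $0$ if they commute, and is $\frac\eta2(c+d-c^d)$ otherwise.

We need the following standard facts \cite{HRS2, GS}. When $\eta = \frac14$, each $d \in D$ is an axis whose $\frac1{32}$-eigenspace is zero. There is then a Frobenius form with $(d,d) = \frac12$ in which distinct $c$ and $d$ have inner product $0$ if they commute and $\frac1{16}$ otherwise.

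\section{A code algebra with a Jordan torus}\label{sec:code}

We write the words of $\F_2^4$ by listing their supports and put
\[
\Phi := \{ 1,\, 2,\, 3,\, 4,\, 12,\, 34,\, 1234 \}.
\]
The triples in $\Phi$ with sum zero are $\{1,2,12\}$, $\{3,4,34\}$ and $\{12,34,1234\}$.

Let $V$ be the $\F$-space with basis $v_1, \dots, v_4$ and the symmetric bilinear form $\langle \cdot,\cdot \rangle$ with Gram matrix
\[
\begin{pmatrix}
1 & -\frac12 & -\frac14 & 0 \\
-\frac12 & 1 & 0 & -\frac14 \\
-\frac14 & 0 & 1 & -\frac12 \\
0 & -\frac14 & -\frac12 & 1
\end{pmatrix}.
\]
Its eigenvalues are $\frac14, \frac34, \frac54, \frac74$. So the form is non-degenerate, and it is positive definite if $\F = \mathbb{R}$. For $\alpha \in \Phi$, the vector $v_\alpha := \sum_{i \in \alpha} v_i$ has norm $1$.

Let $J$ be the $10$-dimensional Jordan algebra of self-adjoint operators on $V$. Its product is half the sum of the two compositions, and $(x,x') := \tr(xx')$ is a non-degenerate Frobenius form. Let $t_\alpha \in J$ be the orthogonal projection onto $\F v_\alpha$, so that $(t_\alpha,t_\beta) = \langle v_\alpha,v_\beta \rangle^2$.

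\begin{definition}
The algebra $N := J \oplus \langle e_\alpha : \alpha \in \Phi \rangle$ has $J$ as a subalgebra and, for $x \in J$,
\[
x e_\alpha = (x,t_\alpha) e_\alpha, \qquad
e_\alpha e_\beta = \begin{cases}
t_\alpha & \text{if } \alpha = \beta, \\
\frac14 e_{\alpha+\beta} & \text{if } \alpha+\beta \in \Phi, \\
0 & \text{otherwise.}
\end{cases}
\]
Its \emph{small idempotents} are $a_i^\pm := \frac12(t_i \pm e_i)$, for $i = 1, \dots, 4$.
\end{definition}

We extend the form to $N$ by making the $e_\alpha$ orthonormal and orthogonal to $J$. It is clear from the definition that $(uv,w)$ is symmetric in its three arguments, so this is a Frobenius form. Note that $(a_i^\pm,a_i^\pm) = \frac12$.

Let $\chi_j$ be the linear map which fixes $J$, negates $e_\alpha$ if $j \in \alpha$ and fixes the other $e_\alpha$. This is an isometric automorphism of $N$. The coordinate permutations $\pi := (1\,2)(3\,4)$ and $\pi' := (1\,3)(2\,4)$ preserve $\Phi$ and the Gram matrix, so they also induce isometric automorphisms. Together these maps permute the eight small idempotents transitively.

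\begin{proposition}\label{small}
The small idempotents are axes of $N$. For $i = 1,2,3,4$, the Miyamoto involution of $a_i^\pm$ is $\chi_3, \chi_4, \chi_1, \chi_2$, respectively.
\end{proposition}
\begin{proof}
It suffices to consider $a := a_1^+$, which is clearly idempotent. We have $J = \F t_1 \oplus J_0 \oplus J_{\frac12}$, where $J_0$ consists of the operators which kill $v_1$ and $J_{\frac12}$ of those which interchange $\F v_1$ and $v_1^\perp$. Both are orthogonal to $t_1$, so they are annihilated by $e_1$. Also,
\[
(t_1,t_\beta) = \begin{cases}
\frac14 & \text{if } \beta = 2, 12, \\
\frac1{16} & \text{if } \beta = 3, 34, 1234, \\
0 & \text{if } \beta = 4.
\end{cases}
\]
Hence $ae_2 = ae_{12} = \frac18(e_2+e_{12})$, and we obtain the eigenvectors in Table \ref{tab:esp}. They span $N$ and show that $\tau_a = \chi_3$.

\begin{table}[!htb]
\centering
\begin{tabular}{c|l}
Eigenvalue & Eigenvectors \\ \hline
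$1$ & $a_1^+$ \\
$0$ & $a_1^-$, \ $J_0$, \ $e_4$, \ $e_2 - e_{12}$ \\
$\frac14$ & $J_{\frac12}$, \ $e_2 + e_{12}$ \\
$\frac1{32}$ & $e_3$, \ $e_{34}$, \ $e_{1234}$
\end{tabular}
\vspace{4pt}
\caption{Eigenvectors of $a_1^+$ in $N$}\label{tab:esp}
\end{table}

Now $N_+ = J \oplus \langle e_1,e_2,e_{12},e_4 \rangle$. On $J$, the map $\sigma_a$ is conjugation by the reflection in $v_1$, so it fixes $t_1$ and $t_4$ and swaps $t_2$ and $t_{12}$. It also fixes $e_1$ and $e_4$ and swaps $e_2$ with $-e_{12}$. The only non-zero products of two distinct codeword elements of $N_+$ are those within $\{e_1,e_2,e_{12}\}$, and $\sigma_a$ respects them. So $\sigma_a$ is an automorphism and Lemma \ref{criterion} applies.
\end{proof}

\section{An algebra with three generators}\label{sec:three}

We now glue a Matsuo algebra to $N$. One of its axes will have a Miyamoto involution which swaps the indices $1,2$ and $3,4$, and this will reduce the number of generators to three.

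\subsection{The algebra}

Let $T_1,T_2,T_3$ denote $t_{12},t_{34},t_{1234}$ and let $E_1,E_2,E_3$ denote $e_{12},e_{34},e_{1234}$. Throughout, $\{k,l,m\} = \{1,2,3\}$. Put $M := \langle v_{12},v_{34} \rangle$. Then $M^\perp = \langle v_1-v_2, v_3-v_4 \rangle$, and $\pi$ acts as $1$ on $M$ and as $-1$ on $M^\perp$. We have an orthogonal decomposition
\[
J = J_M \oplus J_- \oplus J_{M^\perp}
\]
into the operators supported on $M$, those which interchange $M$ and $M^\perp$, and those supported on $M^\perp$. The dimensions are $3$, $4$ and $3$. The $T_k$ form a basis of $J_M$, and the projection onto $M$ is $1_M = \frac23(T_1+T_2+T_3)$.

Let $B$ be the Matsuo algebra with $\eta = \frac14$ for the transpositions $[ij]$ of the symmetric group on $\{0,1,2,3,\infty\}$. Its Gram matrix is $\frac12 I + \frac1{16}\Gamma$, where $\Gamma$ is the adjacency matrix of the line graph of $K_5$ and has eigenvalues $6,1,-2$. So the form on $B$ is non-degenerate, and it is positive definite if $\F = \mathbb{R}$.

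\begin{lemma}\label{common}
The subspace $L := \langle T_k,E_k : k=1,2,3 \rangle$ is a non-degenerate subalgebra of $N$. It embeds isometrically in $B$ by
\[
T_k \mapsto [0k]+[lm], \qquad E_k \mapsto [0k]-[lm].
\]
\end{lemma}
\begin{proof}
We have $(T_k,T_l) = \frac14$, which gives non-degeneracy, and
\[
T_kT_l = \tfrac14(T_k+T_l-T_m), \qquad T_kE_l = \tfrac14E_l, \qquad E_kE_l = \tfrac14E_m.
\]
So the idempotents $d_k^\pm := \frac12(T_k \pm E_k)$ have norm $\frac12$ and satisfy $d_k^+d_k^- = 0$ and $(d_k^+,d_k^-) = 0$. For signs $\epsilon$ and $\iota$, we get $d_k^\epsilon d_l^\iota = \frac18(d_k^\epsilon + d_l^\iota - d_m^{-\epsilon\iota})$ and $(d_k^\epsilon,d_l^\iota) = \frac1{16}$. These are the Matsuo relations for $d_k^+ = [0k]$ and $d_k^- = [lm]$.
\end{proof}

We identify $L$ with its image and write $N^\circ$ and $B^\circ$ for its orthogonal complements in $N$ and $B$. Both are invariant under multiplication by $L$. Clearly
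\[
N^\circ = J_- \oplus J_{M^\perp} \oplus \langle e_1,e_2,e_3,e_4 \rangle.
\]
Put $b_i := [i\infty]$, $c_0 := b_0+b_1+b_2+b_3$ and $c_k := b_0+b_k-b_l-b_m$. Taking inner products with the $T_k$ and $E_k$ shows that $B^\circ$ has basis
\[
f_0 := c_0 - \tfrac14 1_M, \qquad f_k := c_k - \tfrac14E_k \quad (k = 1,2,3).
\]

\begin{definition}
Let $A$ be the orthogonal sum $L \oplus N^\circ \oplus B^\circ$, with the product for which $N$ and $B$ are subalgebras and $N^\circ B^\circ = 0$.
\end{definition}

So $\dim A = 21$. The form on $A$ is non-degenerate, and it is positive definite if $\F = \mathbb{R}$. It is a Frobenius form, because $(uv,w)$ vanishes whenever one argument is in $N^\circ$ and another is in $B^\circ$.

Isometric automorphisms of $N$ and $B$ which preserve $L$ and agree on it combine to give an automorphism of $A$. On $L$, the maps $\chi_3$ and $\chi_4$ act as the permutation $(0\,1)(2\,3)$ of the points, and $\chi_1$ and $\chi_2$ act as $(0\,2)(1\,3)$. The map $\pi'$ acts as $(1\,2)$ and $\pi$ acts trivially. We extend all these maps to $A$ by letting the same permutations act on $B$. Then the $a_i^\pm$ are conjugate under automorphisms of $A$, and so are the $b_i$.

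\subsection{The fusion law}

The following lemma is symmetric in $N$ and $B$.

\begin{lemma}\label{amalgam}
Let $\{P,Q\} = \{N,B\}$, let $a$ be an axis of $P$ and let $\bar a$ be its orthogonal projection to $L$. Suppose that $Q^\circ = Q' \oplus Q''$, where $\bar a$ acts as $0$ on $Q'$ and as $\frac1{32}$ on $Q''$. Suppose also that
\begin{enumerate}
\item[$1.$] the map acting as $\tau_a$ on $P$, as $1$ on $Q'$ and as $-1$ on $Q''$ is an automorphism of $A$;
\item[$2.$] $a(ww') = 0$ for all $w,w' \in Q'$.
\end{enumerate}
Then $a$ is an axis of $A$.
\end{lemma}
\begin{proof}
Every element of $P$ acts on $Q^\circ$ as its projection to $L$ does. Hence $A_1 = \F a$, $A_0 = P_0 \oplus Q'$, $A_{\frac14} = P_{\frac14}$ and $A_{\frac1{32}} = P_{\frac1{32}} \oplus Q''$. By the first assumption, the rules involving $\frac1{32}$ hold. By the second, $Q'Q' \subseteq A_0$.

Let $u \in P_+$ and $w \in Q'$. Then $uw \in Q^\circ \cap A_+ = Q'$, so $A_0A_0 \subseteq A_0$. If $u \in P_{\frac14}$, then $(uw,w') = (u,ww') = 0$ for all $w' \in Q'$. Since $Q'$ is an orthogonal summand of $A$, it is non-degenerate and so $uw = 0$. The remaining rules only involve products in $P$.
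\end{proof}

\begin{proposition}\label{axes}
The $a_i^\pm$ and the $b_i$ are axes of $A$. The Miyamoto involutions of the $a_i^\pm$ are as in Proposition $\ref{small}$, and $\tau_{b_0} = \pi\chi_1\chi_2\chi_3\chi_4$.
\end{proposition}
\begin{proof}
First let $a := a_1^+$. The projection of $v_1$ to $M$ is $\frac12v_{12}$, so the projection of $t_1$ to $J_M$ is $\frac14T_1$ and $\bar a = \frac18T_1$. In $B$, we calculate that
\begin{align*}
T_1c_0 &= \tfrac14T_1, & T_1c_1 &= \tfrac14E_1, & T_1c_2 &= \tfrac14c_2, \\
E_1c_0 &= \tfrac14E_1, & E_1c_1 &= \tfrac14T_1, & T_1c_3 &= \tfrac14c_3.
\end{align*}
So $\bar a$ acts as $0$ on $Q' := \langle f_0,f_1 \rangle$ and as $\frac1{32}$ on $Q'' := \langle f_2,f_3 \rangle$. The map in the first condition of Lemma \ref{amalgam} is $\chi_3$.

The same formulae show that $T_1$ and $E_1$ both annihilate $Q'$. Hence $Q'$ lies in the subalgebra $B_0([01]) \cap B_0([23])$. This subalgebra lies in the kernel of $\ad_{T_1}$ on $B$, which is $Q' \oplus \F(1_M-T_1)$. The operator $1_M-T_1$ kills $v_1$, so it is annihilated by $a$. This gives the second condition.

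Now let $a := b_0 = \frac14(c_0+c_1+c_2+c_3)$, so that
\[
\bar a = \tfrac1{16}(1_M+E_1+E_2+E_3).
\]
The $E_k$ annihilate $J_-$ and $J_{M^\perp}$, while $1_M$ acts on them as $\frac12$ and $0$, respectively. Also $1_Me_1 = \frac14e_1$, $E_1e_1 = \frac14e_2$ and $E_2e_1 = E_3e_1 = 0$, and similarly for $e_2$, $e_3$ and $e_4$. So $\bar a$ acts as $0$ and $\frac1{32}$ on
\[
Q' := J_{M^\perp} \oplus \langle e_1-e_2, e_3-e_4 \rangle \quad \text{and} \quad Q'' := J_- \oplus \langle e_1+e_2, e_3+e_4 \rangle,
\]
respectively. The map in the first condition is trivial on $B$ and is the automorphism $\pi\chi_1\chi_2\chi_3\chi_4$.

For the second condition, $J_{M^\perp}$ is a subalgebra. It acts by scalars on $e_1-e_2$ and $e_3-e_4$, since it is fixed by $\pi$. We have $(e_1-e_2)(e_3-e_4) = 0$ and $t_1+t_2 \in \frac12T_1 + J_{M^\perp}$. Hence
\[
(e_1-e_2)^2 = t_1+t_2-\tfrac12E_1 \in [23] + J_{M^\perp},
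\]
and likewise $(e_3-e_4)^2 \in [13] + J_{M^\perp}$. As $b_0 = [0\infty]$ annihilates $[23]$, $[13]$ and $J_{M^\perp}$, we are done.
\end{proof}

From now on, we put
\[
X := \{ a_1^+, a_3^+, b_0 \}, \qquad G := \langle \tau_a : a \in X \rangle = \langle \chi_3, \chi_1, \tau_{b_0} \rangle.
\]
Conjugation by $\tau_{b_0}$ takes $\chi_1$ to $\chi_2$ and $\chi_3$ to $\chi_4$. So $G = \langle \chi_1, \dots, \chi_4 \rangle \langle \tau_{b_0} \rangle$ has order $32$, and the conjugates of $X$ are the twelve axes $a_i^\pm$ and $b_i$. We note that
\begin{equation}\label{connected}
(a_1^+,a_3^+) = \tfrac1{64}, \qquad (a_1^+,b_0) = (a_3^+,b_0) = \tfrac1{128}.
\end{equation}

\begin{lemma}\label{generate}
\begin{enumerate}
\item[$1.$] The set $X$ generates $A$.
\item[$2.$] No non-zero element of $A$ is annihilated by every axis in $X$.
\item[$3.$] The operator $\Pi := \frac1{32}(1-\tau_{b_0})\prod_{j=1}^4(1-\chi_j)$, in which $1-\tau_{b_0}$ is applied last, is zero on $A$.
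\end{enumerate}
\end{lemma}
\begin{proof}
The subalgebra generated by $X$ is $G$-invariant. So it contains all the $t_i$, $e_i$ and $b_i$, and hence all the $e_\alpha$. Identify $J$ with the symmetric square of $V$, so that $t_i = v_i^2$. Then $t_it_j = \langle v_i,v_j \rangle v_iv_j$, which gives $v_1v_2$, $v_3v_4$, $v_1v_3$ and $v_2v_4$. Multiplying $v_1v_2$ by $t_4$ and by $t_3$ gives $-\frac18v_1v_4$ and $-\frac18v_2v_3$. So the subalgebra contains $N$ and the $b_i$, which span $A$.

Suppose that $Xu = 0$. Then $u$ is fixed by $G$ and so is annihilated by all twelve axes. Each $e_\alpha$ and each $f_k$ with $k \neq 0$ is negated by some $\chi_j$. So $u = x+\lambda f_0$, with $x \in J$. Since $a_i^+u = 0$, the operator $x$ kills $v_i$ for every $i$, whence $x = 0$. As $(b_0,f_0) = \frac{21}{32} \neq 0$, we also have $\lambda = 0$.

Finally, the space negated by all four $\chi_j$ is $\langle E_3,f_3 \rangle$. It lies in $B$ and so is fixed by $\tau_{b_0}$.
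\end{proof}

\subsection{Four special vectors}

\begin{lemma}\label{vectors}
There are non-zero $p,q,r,s \in A$ such that, for each $a \in X$,
\begin{enumerate}
\item[$1.$] $(p,a) = (q,a) = (s,a) = 0$ and $(r,a) = \frac1{32}$;
\item[$2.$] $\tau_a$ fixes $r$ and $s$;
\item[$3.$] $\tau_a$ fixes one of $p,q$ and negates the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p := 7E_3-c_3$. It is fixed by $\tau_{b_0}$. It is negated by $\chi_1$ and $\chi_3$, and so is orthogonal to $a_1^+$ and $a_3^+$. Since $(E_3,b_0) = \frac1{16}$ and $(c_3,b_0) = \frac7{16}$, it is orthogonal to $b_0$ too.

As $\dim J_- = 4$ and $\dim J_{M^\perp} = 3$, we may pick non-zero $q \in J_-$ and $s \in J_{M^\perp}$ which are orthogonal to $t_1$ and $t_3$. Both lie in $N^\circ$, which is orthogonal to $b_0$. Both are fixed by the $\chi_j$, while $\tau_{b_0}$ negates $q$ and fixes $s$.

Let $r := \frac1{16}1_V + \frac1{28}f_0$, where $1_V$ is the identity of $J$. It is fixed by $G$. We have $(1_V,a_i^+) = \frac12$, $(f_0,a_i^+) = 0$, $(1_V,b_0) = \frac18$ and $(f_0,b_0) = \frac{21}{32}$, which give $(r,a) = \frac1{32}$.
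\end{proof}

We fix such vectors and define a symmetric bilinear form on $A$ by
\[
\theta(u,w) := (u,p)(w,q) + (u,q)(w,p).
\]
It is non-zero, because $p$ and $q$ are linearly independent. For $a \in X$, we have $\theta(a,A) = 0$ and $\theta(u^{\tau_a},w^{\tau_a}) = -\theta(u,w)$. In particular, $\theta$ vanishes on $A_+(a) \times A_+(a)$. This is the product which the fusion law leaves free.

\section{Extensions}\label{sec:extensions}

\begin{lemma}\label{extension}
Let $\circ$ be a commutative product on a vector space $Y = A \oplus Z \oplus U$ and let $y \in U$. Suppose that, for all $a \in X$,
\begin{enumerate}
\item[$1.$] $u \circ w = uw + \theta(u,w)y$ for $u,w \in A$;
\item[$2.$] $Z \circ Z \subseteq Z$ and $A \circ Z = 0$;
\item[$3.$] $a \circ x = \frac1{32}x$ for $x \in U$;
\item[$4.$] the map $\hat\tau_a$ acting as $\tau_a$ on $A$, as $1$ on $Z$ and as $-1$ on $U$ is an automorphism of $Y$.
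\end{enumerate}
Then each $a \in X$ is an axis of $Y$ with Miyamoto involution $\hat\tau_a$. The subalgebra of $Y$ generated by $X$ contains $A$ and $y$.
\end{lemma}
\begin{proof}
Since $\theta(a,A) = 0$, we have $Y_1 = \F a$, $Y_0 = A_0 \oplus Z$, $Y_{\frac14} = A_{\frac14}$ and $Y_{\frac1{32}} = A_{\frac1{32}} \oplus U$. The rules involving $\frac1{32}$ hold by the fourth condition. As $\theta$ vanishes on $A_+ \times A_+$, the algebra $Y_+$ is the direct sum of the algebras $A_+$ and $Z$. This gives the other rules.

Let $H$ be the subalgebra generated by $X$. It is invariant under the $\hat\tau_a$. Each of $\tau_{b_0}, \chi_1, \dots, \chi_4$ is conjugate in $G$ to one of the three generators, so it lifts to a conjugate of some $\hat\tau_a$. These lifts fix $Z$ and negate $U$. By Lemma \ref{generate}, the corresponding lift of $\Pi$ is the projection of $Y$ onto $U$ along $A \oplus Z$, and it preserves $H$.

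So, if $u,w \in H \cap A$, then both $uw$ and $\theta(u,w)y$ lie in $H$. Hence $H \cap A$ is a subalgebra for the original product. It contains $X$ and so equals $A$. Since $\theta \neq 0$, we also have $y \in H$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{intro:main}$]
Every finite-dimensional subspace of $Z$ lies in a non-degenerate one, so $Z$ has an orthogonal basis $z_1,z_2,\dots$. Choose $k$ such that the $z_i$ with $i \leq k$ generate $Z$. We take $k$ finite if $Z$ is finitely generated and $k = \infty$ otherwise.

Let $\bar Z$ be an isometric copy of the space $Z$ and let $U$ be the orthogonal sum $\F y \oplus \bar Z$, where $(y,y) = 1$. It has an orthogonal basis $y_0 := y$ and $y_i := \bar z_i$. Define a self-adjoint operator $S$ on $U$ by
\[
(Sy_i,y_j) = \begin{cases}
1 & \text{if } |i-j| = 1 \text{ and } i,j \leq k, \\
0 & \text{otherwise.}
\end{cases}
\]

Let $\hat A$ be the orthogonal sum $A \oplus Z \oplus U$. For $u,w \in A$, for $z,z' \in Z$ and for $x = \lambda y + \bar g$ and $x' = \lambda'y + \bar g'$ in $U$, where $g,g' \in Z$, we define
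\begin{align*}
u \circ w &:= uw + \theta(u,w)y, \\
u \circ x &:= (u,r)x + (u,s)Sx + \lambda\big((u,p)q + (u,q)p\big), \\
x \circ x' &:= (x,x')r + (Sx,x')s + \lambda g' + \lambda'g, \\
z \circ x &:= \lambda\bar z + (z,g)y, \\
z \circ z' &:= zz', \qquad u \circ z := 0.
\end{align*}

Consider the trilinear form $(\,\cdot \circ \cdot\,,\,\cdot\,)$. On $A$ and on $Z$, it is the original one. Its only other non-zero values on elements of the three summands are
\begin{align*}
(u \circ w,x) = (u \circ x,w) &= \lambda\,\theta(u,w), \\
(u \circ x,x') = (x \circ x',u) &= (u,r)(x,x') + (u,s)(Sx,x'), \\
(z \circ x,x') = (x \circ x',z) &= (z,\lambda g' + \lambda'g).
\end{align*}
So it is symmetric, and $\hat A$ has a non-degenerate Frobenius form. Parts $2$ and $4$ of the theorem are clear.

By Lemma \ref{vectors}, the isometry $\hat\tau_a$ preserves this trilinear form for each $a \in X$. Hence it is an automorphism. Also $a \circ x = \frac1{32}x$ for $x \in U$. So Lemma \ref{extension} applies, and the elements of $X$ are axes of $\hat A$.

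Let $H$ be the subalgebra which they generate. It contains $A$ and $y$. Multiplying by some $u \in A$ with $(u,s) \neq 0$ shows that $H \cap U$ is invariant under $S$. So $y_i \in H$ for all $i \leq k$. Now $y \circ y_i \in z_i + A$ for $i \geq 1$, so $H$ contains a generating set of $Z$. Finally, $Z \circ y = \bar Z$ and so $H = \hat A$. By Lemma \ref{simple} and (\ref{connected}), $\hat A$ is simple.

Part $1$ follows from the second part of Lemma \ref{generate}. The Miyamoto group of $\hat A$ permutes the twelve axes in the same way as $G$ does. Both groups act faithfully on these axes, since they generate the two algebras. This gives part $3$.

For part $5$, let $k$ be finite, put $K := \langle z_1, \dots, z_k \rangle$ and let $W := A \oplus K \oplus \F y \oplus \bar K$. Since $SU \subseteq \F y \oplus \bar K$, the subspaces
\[
F_n := A \oplus K^{(n)} \oplus \F y \oplus \overline{K^{(n)}}
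\]
satisfy $F_i \circ F_j \subseteq F_{i+j}$. So $K^{(n)} \subseteq W^{(n)} \subseteq F_n$ and
\[
\dim K^{(n)} \leq \dim W^{(n)} \leq 2\dim K^{(n)} + 22. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary $\ref{intro:embed}$]
Let $R$ be a commutative algebra of countable dimension. We use a version of the $T^*$-extension of Bordemann \cite{Bor}. Let $R$ act on its dual by $(x\varphi)(x') := \varphi(xx')$, and let $R'$ be the smallest invariant subspace containing the coordinate functionals of a basis. Then $R'$ has countable dimension, and finite dimension if $R$ does. Make $Z := R \oplus R'$ into an algebra by setting $R'R' = 0$. The form
\[
(x+\varphi,x'+\varphi') := \varphi(x') + \varphi'(x)
\]
is a non-degenerate Frobenius form on $Z$, so Theorem \ref{intro:main} applies.

Now let $\F$ be finite. Each symmetric trilinear form on $\F^m$ defines a product for which the standard inner product is a Frobenius form. Taking the standard basis and $k = m$, these give $|\F|^{\binom{m+2}3}$ distinct products on the same $d$-dimensional space $\hat A$. An isomorphism class contains at most $|\mathrm{GL}_d(\F)| \leq |\F|^{d^2}$ of them.
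\end{proof}

\begin{proof}[Proof of Corollary $\ref{intro:growth}$]
Fix an integer $h \geq 2^\kappa$. Let $Z = \bigoplus_{n \geq 1} Z_n$ be a graded space with $\dim Z_1 = h$ and $\dim Z_n = \lceil n^{\kappa-1} \rceil$ for $n \geq 2$. By the choice of $h$, there are surjections $S^2Z_1 \to Z_2$ and $Z_1 \otimes Z_{n-1} \to Z_n$ for $n \geq 3$. Use these to define a commutative product on $Z$, with all other products zero.

Declare a homogeneous basis to be orthonormal. For $u \in Z$, let $\ad_u^*$ be the adjoint of $\ad_u$, and put
\[
u * w := uw + \ad_u^*(w) + \ad_w^*(u).
\]
Then $(u*w,x) = (uw,x) + (ux,w) + (wx,u)$ is symmetric, so the form is a Frobenius form for $*$. For homogeneous $u$ and $w$, the two new terms have degree less than $\deg u + \deg w$. By induction, $Z_1^{(n)} = Z_1 \oplus \dots \oplus Z_n$ in $(Z,*)$. This dimension lies between two positive constant multiples of $n^\kappa$, and part $5$ of Theorem \ref{intro:main} gives the first claim.

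If $\hat A$ has an identity element, then its component in $Z$ is an identity element of $Z$. So, for the second claim, we take $Z = \F z$ with $z^2 = 0$ and $(z,z) = 1$.
\end{proof}

\begin{remark}
In characteristic $0$, the type of a Norton--Sakuma algebra is determined by the inner product of its generators and the action of their Miyamoto involutions. So all the algebras $\hat A$ have the same shape. After rescaling the axes to have norm $1$, (\ref{connected}) shows that the pairs in $X$ have types $4\mathrm{A}$, $4\mathrm{B}$ and $4\mathrm{B}$. When the expansion algorithm terminates, it returns a finite-dimensional algebra of which every algebra of the given shape is a quotient \cite{MS}. It therefore cannot terminate on this shape.
\end{remark}

\begin{remark}
Over $\mathbb{R}$, the $24$-dimensional algebra above has a positive definite form. It is not a Majorana algebra, since $(z \circ z,y \circ y) = 0$ and $(z \circ y,z \circ y) = 1$ violate Norton's inequality.
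\end{remark}

\section{Radicals and blocks}\label{sec:radical}

We recall the definitions from \cite{GS}. The \emph{axial radical} of an axial algebra is its largest ideal containing none of the generating axes. The \emph{Jacobson radical} is the intersection of the maximal ideals. A \emph{block} is the ideal generated by one of the generating axes, and an algebra is \emph{decomposable} if it is the sum of its proper ideals.

\begin{proof}[Proof of Theorem $\ref{intro:radical}$]
Take two copies $(A^1,X^1)$ and $(A^2,X^2)$ of $(A,X)$, and let $r^i$ be the copy of $r$ in $A^i$. On
\[
Y := A^1 \oplus A^2 \oplus \langle y_1,y_2,y_{12},n_1,n_2,n_{12} \rangle
\]
we define, for $u,w \in A^i$,
\begin{gather*}
u \circ w = uw + \theta(u,w)y_i, \qquad u \circ y_i = (u,r^i)y_i, \qquad u \circ y_{12} = (u,r^i)y_{12}, \\
y_1 \circ y_2 = y_{12}, \qquad y_{12} \circ y_{12} = r^2, \qquad y_i \circ y_i = n_i, \qquad n_1 \circ n_2 = n_{12},
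\end{gather*}
with all other products zero. For $\{i,j\} = \{1,2\}$, the hypotheses of Lemma \ref{extension} hold for $A^i$ with
\[
y = y_i, \qquad U = \langle y_i,y_{12} \rangle, \qquad Z = A^j \oplus \langle y_j,n_1,n_2,n_{12} \rangle.
\]
So the elements of $X^1 \cup X^2$ are axes. They generate $A^1$, $A^2$, $y_1$ and $y_2$, and hence all of $Y$. By (\ref{connected}), an ideal containing one axis of $X^i$ contains all three, and so contains $A^i$ and $y_i$.

Let $I$ be the block of an axis in $X^2$. It contains
\[
A^2 \oplus \langle y_2,y_{12},n_2,n_{12} \rangle,
\]
and it equals this subspace because the subspace is an ideal. Now $A^2 \oplus \langle y_2,y_{12},n_2 \rangle$ is a subalgebra and $n_{12}$ annihilates everything. So $I$ is the direct sum of two of its proper ideals.

The block of an axis $a \in X^1$ contains $y_1$, and hence $y_{12}$ and $r^2$. Since $r^2$ has a non-zero component along each axis of $X^2$, this block is $Y$. So it properly contains $I$.

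Suppose that a maximal ideal $I'$ does not contain $I$. Then $a = u+u'$, with $u \in I$ and $u' \in I'$. As $I \subseteq Y_0(a) \oplus Y_{\frac1{32}}(a)$, the component of $u'$ in $\F a$ is $a$. So $a \in I'$ and $I' = Y$, a contradiction. Therefore the Jacobson radical contains $X^2$, which the axial radical does not.
\end{proof}

\section{Identities of Matsuo algebras}\label{sec:matsuo}

In this section, $\F$ is any field of characteristic not $2$. Let $H$ be a finite elementary abelian $2$-group, written additively. For $i \neq j$ and $g \in H$, let $d_{ij}^g = d_{ji}^g \in H \wr S_n$ be the product of the transposition $(i\,j)$ with the base element which has $g$ in positions $i$ and $j$ and zero elsewhere. Two of these involutions commute unless their pairs of indices meet in exactly one point. In that case, the conjugate of $d_{jl}^h$ by $d_{ij}^g$ is $d_{il}^{g+h}$. So they define a Matsuo algebra.

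For a character $\chi$ of $H$, put $e_{ij}^\chi := \sum_{g \in H} \chi(g)d_{ij}^g$. These multiply as the codeword elements of a code algebra do. Indeed, for non-trivial $\chi$ and $\psi$ and distinct $i,j,l$,
\begin{equation}\label{codeproducts}
e_{ij}^\chi e_{ij}^\psi = e_{ij}^{\chi\psi}, \qquad e_{ij}^\chi e_{jl}^\psi = -\tfrac\eta2|H|\,\delta_{\chi,\psi}\,e_{il}^\chi,
\end{equation}
and elements with disjoint pairs of indices have product zero.

A multilinear commutative monomial is the same as a rooted binary tree whose leaves are the variables.

\begin{lemma}\label{trees}
Let $\mu$ be a multilinear commutative monomial. For large enough $H$ and $n$, there are values of the variables in the above algebra at which $\mu$ is non-zero and every other multilinear monomial in the same variables is zero.
\end{lemma}
\begin{proof}
We label the vertices of the tree of $\mu$, beginning with $e_{12}^\chi$ at the root for some $\chi \neq 1$. Suppose that a vertex which is not a leaf has label $e_{ij}^\chi$. If its depth is even, we label its children $e_{il}^\chi$ and $e_{lj}^\chi$, where $l$ is an index not used before. If its depth is odd, we label them $e_{ij}^\psi$ and $e_{ij}^{\chi\psi}$, where $\psi$ lies outside the group generated by the characters used before. All the characters are then non-trivial. We give each variable the label of its leaf. By (\ref{codeproducts}), each submonomial of $\mu$ evaluates to a non-zero multiple of the label of its vertex.

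Two distinct vertices have the same character only if they lie in a set formed by a vertex of even depth and its children. They have the same pair of indices only if they lie in a set formed by a vertex of odd depth and its children. So, by (\ref{codeproducts}), if two vertices have disjoint sets of leaves and their labels have non-zero product, then they are siblings.

Suppose that a multilinear monomial $\nu$ has a non-zero value. By induction on the degree, every submonomial of $\nu$ is a submonomial of $\mu$. For if $\nu_1\nu_2$ is a submonomial of $\nu$, then $\nu_1$ and $\nu_2$ correspond to vertices with disjoint sets of leaves whose labels have non-zero product, and so to siblings. Hence $\nu = \mu$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{intro:matsuo}$]
Suppose that a non-zero element $f$ of the free commutative non-associative algebra vanishes on all finite-dimensional Matsuo algebras. Pick a monomial of $f$ of greatest total degree. Taking finite differences in each variable, we see that the full linearisation of the multihomogeneous component containing this monomial is also an identity.

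In this linearisation, the coefficient of each multilinear monomial is a coefficient of $f$ multiplied by the order of a group of automorphisms of a rooted binary tree. This order is a power of $2$, so the linearisation is non-zero. This contradicts Lemma \ref{trees}.
\end{proof}

\end{document}
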